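\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\parskip=\medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\title{Algebraic Superposition and Singularities of Multiple B\"acklund Transformations for the Associated Degasperis-Procesi Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rasin and Schiff gave a superposition principle for two B\"acklund transformations (BTs) of the associated Degasperis-Procesi equation, and asked for an algebraic formula for three. We give an explicit formula, rational and free of derivatives, for any number $N\ge3$ of BTs. We then prove an index formula for the real poles produced by $N$ BTs of an arbitrary real background with bounded derivatives. It shows that the weighted number of poles is conserved, and it gives a necessary and sufficient condition for regularity. On the trivial background we classify the nonsingular solutions built from solitons and breathers, show that there are no nonsingular mergers, and determine which of them give smooth solutions of the Degasperis-Procesi equation. Finally, we show that two BTs, rather than three, suffice to obtain the generating symmetry.
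\end{abstract}

\section{Introduction: B\"acklund Transformations and Superposition}

Much of the usefulness of a B\"acklund transformation (BT) comes from the fact that it can be iterated without further integration. The standard example is the potential KdV equation. If $u_1,u_2$ are obtained from a solution $u$ by BTs with parameters $\alpha_1,\alpha_2$, then the two BTs together give
$$ u_{12}=u+\frac{\alpha_2-\alpha_1}{u_2-u_1}\ . $$
This formula is rational and contains no derivatives, so it can also be read as a lattice equation. It does not, however, preserve regularity. If $u=0$ and $u_1,u_2$ are smooth kinks of different heights, then $u_2-u_1$ changes sign and $u_{12}$ has a pole. Thus there are two questions to ask about any BT: does it have a rational superposition principle without derivatives, and which superpositions are singular?

For equations with a third order Lax pair both questions are harder. For the Boussinesq equation, Rasin and Schiff \cite{RSB} found algebraic formulas involving three BTs. They also found solitons that merge, and superpositions that become singular in finite time. In \cite{RS} they turned to the associated Degasperis-Procesi (aDP) equation
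\begin{equation}
 f_{xxt}-\frac34\frac{f_{xt}^2}{f_t}+3(1-f_xf_t)=0\ . \label{aDP}
\end{equation}
They gave a BT, and a formula for two BTs that involves derivatives. They left open the problem of an algebraic formula for three BTs, and conjectured a link with the discrete CKP equation. Their examples suggested that nonsingular aDP solitons cannot merge, and that a second BT creates no new singularities.

The aDP equation is a negative flow of the Kaup-Kupershmidt (KK) hierarchy \cite{DHH}, and formulas for $N$ transformations {\em in terms of eigenfunctions} are known in this setting. Gram determinants for KK appear in the work of Loris \cite{Lo} and of Musette and Verhoeven \cite{MV}. For the Degasperis-Procesi (DP) equation, Li, Wang and Kuang \cite{LWK} obtained multisolitons by Darboux transformations, and Mao and Wang \cite{MW} gave BTs and a superposition formula. Multisolitons of DP are also constructed in \cite{Ma,CI}, and loop solitons are superposed in \cite{SS}. Recent work includes an explicit $N$-soliton formula for KK \cite{AEU}, and $N$-fold transformations with families of regular solutions for the related Sawada-Kotera equation \cite{HJ}. On the discrete side, Fu and Nijhoff \cite{FN} reduced discrete CKP to a two-component lattice KK system for tau functions, and Chang, Hu and Li \cite{CHL} connected discrete CKP with DP peakons. To our knowledge, this literature contains neither a rational formula in the solutions alone, nor a count of singularities for general data.

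The aim of this paper is to answer both questions for aDP, for any number of BTs. Sections 2 and 3 set up the equation and the determinant formula, for which we claim no novelty. In Section 4 we derive the algebraic superposition principle (Theorem \ref{alg}). In Section 5 we prove the index formula for singularities (Theorem \ref{index}). In Section 6 we apply it to the trivial background, and decide which solutions give smooth solutions of DP (Theorem \ref{class}). In Section 7 we obtain the generating symmetry from two BTs, and in Section 8 we conclude. An appendix contains the calculations behind Section 3.

\section{The Associated DP Equation}

Define
$$ L=\partial_x^3-3f_x\partial_x-\tfrac32f_{xx}\ ,\qquad
 B(\psi,\phi)=\psi\phi_{xx}+\psi_{xx}\phi-\psi_x\phi_x-3f_x\psi\phi\ . $$
Then
\begin{equation}
 B(\psi,\phi)_x=(L\psi)\phi+\psi L\phi\ . \label{green}
\end{equation}
On writing $f_t=p^2$, equation (\ref{aDP}) becomes
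\begin{equation}
 f_t=p^2\ ,\qquad B(p,p)=-3\ . \label{sys}
\end{equation}
By a solution we mean a pair $(f,p)$ satisfying (\ref{sys}). As in \cite{RS}, a zero of $p$ is called a {\em dimple}. At a dimple (\ref{sys}) gives $p_x^2=3$, so dimples are always simple zeros. In particular, (\ref{green}) implies $Lp=0$.

The passage to DP \cite{DHH} takes the following form. Put
\begin{equation}
 u=\frac{p^3-p(\log|p|)_{xt}}{\sqrt3}\ ,\qquad dX=\frac{\sqrt3}{p}\,dx+u\,dt\ ,\qquad T=t\ . \label{recip}
\end{equation}
Dividing the second equation in (\ref{sys}) by $p^2$ and differentiating in $t$ gives $u_x=-\sqrt3\,p_t/p^2$. Hence $dX$ is closed, $u_X=-p_t/p$, and $m=u-u_{XX}$ equals $p^3/\sqrt3$. It follows that $m_T+um_X+3mu_X=0$, which is DP. If $p$ is smooth and real, has no dimples, and has nonzero limits as $x\to\pm\infty$, then (\ref{recip}) is a global change of coordinates and gives a smooth solution of DP. At a dimple the change of coordinates breaks down.

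\section{The BT and its Iterations}

Call a constant $N\times N$ matrix $\Theta$ {\em admissible} if its eigenvalues satisfy $\theta_i+\theta_j\ne0$ for all $i,j$, including $i=j$. We write the Lax pair for a column vector $\psi$ with $N$ components:
\begin{equation}
 L\psi=\Theta\psi\ ,\qquad \psi_t=p\,\omega\ ,\qquad\mbox{where}\quad \omega=\Theta^{-1}B(\psi,p)\ . \label{lax}
\end{equation}
This system is consistent, so $\psi,\psi_x,\psi_{xx}$ can be prescribed freely at one point. When $N=1$ and $\Theta=\theta$ we call $\psi$ an eigenfunction with parameter $\theta$. It differs from the eigenfunction of \cite{RS} by an inessential factor $e^{-3t/(2\theta)}$.

By admissibility the equation
\begin{equation}
 \Theta\Omega+\Omega\Theta^T=B(\psi,\psi^T) \label{lyap}
\end{equation}
has a unique solution $\Omega$, which is symmetric. (The use of such a matrix identity to handle all degenerate cases at once follows Sakhnovich \cite{Sa}.) We have
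\begin{equation}
 \omega_x=p\psi\ ,\qquad \Omega_x=\psi\psi^T\ ,\qquad \Omega_t=\omega\omega^T\ . \label{mono}
\end{equation}

\begin{proposition}\label{gram}
Wherever $\det\Omega\ne0$, the pair
\begin{equation}
 \tilde f=f-\psi^T\Omega^{-1}\psi=f-(\log\det\Omega)_x\ ,\qquad \tilde p=p-\psi^T\Omega^{-1}\omega \label{NBT}
\end{equation}
is a solution. If $\phi$ is an eigenfunction with parameter $\vartheta$, and ${\rm diag}(\Theta,\vartheta)$ is admissible, then
\begin{equation}
 \tilde\phi=\phi-\psi^T\Omega^{-1}w\ ,\qquad w=(\Theta+\vartheta)^{-1}B(\psi,\phi)\ , \label{dress}
\end{equation}
is an eigenfunction for $(\tilde f,\tilde p)$ with the same parameter. For diagonal $\Theta$, (\ref{NBT}) is the result of $N$ successive transformations with $N=1$, taken in any order.
\end{proposition}

The appendix proves this, together with the consistency of (\ref{lax}) and the identities (\ref{mono}). For $N=1$, formula (\ref{NBT}) is the BT of \cite{RS}:
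$$ \tilde f=f-2q\ ,\qquad q=\frac{\theta}{s^2+2s_x-3f_x}\ ,\qquad s=\frac{\psi_x}{\psi}\ . $$
The solution (\ref{NBT}) is unchanged under $\psi\to C\psi$, $\Theta\to C\Theta C^{-1}$, for constant invertible $C$. So real data $(\Theta,\psi)$ include complex conjugate pairs of BTs. Jordan blocks in $\Theta$ describe confluent BTs.

\section{The Algebraic Superposition Principle}

Let $\Theta={\rm diag}(\theta_1,\ldots,\theta_N)$ be admissible. For a nonempty set of indices $I$, let $f_I$ be the result of the BTs with labels in $I$, and put
$$ h_I=\frac1{f-f_I}\ ,\qquad s_i=\frac{\psi_{i,x}}{\psi_i}\ ,\qquad M_{ij}=\frac{\Omega_{ij}}{\psi_i\psi_j}\ . $$
Write $M_I$ for a principal submatrix of $M$, and $\one$ for a column of ones. Then (\ref{NBT}) gives
\begin{equation}
 f_I=f-\one^TM_I^{-1}\one\ ,\qquad\mbox{equivalently}\qquad \det(M_I-h_I\one\one^T)=0\ . \label{fI}
\end{equation}
In particular $M_{ii}=h_i$. From (\ref{lyap}) we find $2\theta_ih_i=s_i^2+2s_{i,x}-3f_x$, and then
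\begin{equation}
 (\theta_i+\theta_j)M_{ij}=\theta_ih_i+\theta_jh_j+\tfrac12(s_i-s_j)^2\ . \label{Mij}
\end{equation}
The values of $h_i\ne0$ and $s_i$ at a given point are free; they are the hidden parameters of the BTs. We call them {\em generic} if they avoid the zero set of some nonzero polynomial.

For $N=2$, equations (\ref{fI}) and (\ref{Mij}) reproduce the superposition formula of \cite{RS}. It contains derivatives, through $s_1-s_2$. They cannot be removed: $h_1,h_2,M_{12}$ are independent, so there is no relation at all between the values of $f,f_1,f_2,f_{12}$. With a third BT the situation changes.

Define the following rational functions of $f,f_i,f_j,f_{ij}$:
\begin{align*}
 A_{ij}&=\theta_i(h_{ij}-h_i)+\theta_j(h_{ij}-h_j)\ ,\\
 D_{ij}&=(\theta_i+\theta_j)^2(h_{ij}-h_i)(h_{ij}-h_j)\ .
\end{align*}
Let $H(a,b,c)=a^2+b^2+c^2-2ab-2bc-2ca$, and let
\begin{equation}
 R=\prod_{\pm,\pm,\pm}H\left(A_{12}\pm\sqrt{D_{12}},\ A_{13}\pm\sqrt{D_{13}},\ A_{23}\pm\sqrt{D_{23}}\right)\ , \label{R}
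\end{equation}
the product being over all eight choices of sign. The square roots cancel, so $R$ is a polynomial with integer coefficients in the six variables $A_{ij},D_{ij}$.

\begin{theorem}\label{alg}
(i) For generic hidden parameters,
\begin{equation}
 M_{ij}=h_{ij}+\frac1{2(\theta_i+\theta_j)}\,\frac{\partial R/\partial A_{ij}}{\partial R/\partial D_{ij}}\ ,\qquad 1\le i<j\le3\ . \label{Mrat}
\end{equation}
With these entries, $M_{ii}=h_i$ and $\mu_{ij}=2M_{ij}-h_i-h_j$, we have
\begin{equation}
 f_{123}=f+\frac{H(\mu_{12},\mu_{13},\mu_{23})}{4\det M}\ . \label{triple}
\end{equation}
This is a rational function of $f,f_1,f_2,f_3,f_{12},f_{13},f_{23}$ and the $\theta_i$. For every $N\ge3$, equations (\ref{fI}) and (\ref{Mrat}), the latter applied to any triple containing $i,j$, give $f_{1\ldots N}$ as a rational function of $f$, the $f_i$, the $f_{ij}$ and the $\theta_i$.

(ii) The seven solutions $f,f_1,f_2,f_3,f_{12},f_{13},f_{23}$ satisfy $R=0$. Conversely, any seven distinct complex numbers satisfying $R=0$ occur as their values at a prescribed point, for any starting solution with the given value of $f$ there.

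(iii) The relation $R=0$ and the formulas for $f_{1\ldots N}$ are preserved when one M\"obius transformation is applied to $f$ and all the $f_I$.
\end{theorem}

\begin{proof}
(i) For $I=\{i,j\}$, equation (\ref{fI}) reads
\begin{equation}
 (M_{ij}-h_{ij})^2=(h_{ij}-h_i)(h_{ij}-h_j)\ ,\quad\mbox{that is,}\quad \mu_{ij}h_{ij}=M_{ij}^2-h_ih_j\ . \label{face}
\end{equation}
Put $r_{ij}=(\theta_i+\theta_j)(M_{ij}-h_{ij})$. By (\ref{face}) and (\ref{Mij}),
\begin{equation}
 r_{ij}^2=D_{ij}\ ,\qquad A_{ij}+r_{ij}=\tfrac12(s_i-s_j)^2\ . \label{rij}
\end{equation}
The differences $s_1-s_2$, $s_2-s_3$, $s_3-s_1$ sum to zero, and
\begin{equation}
 H(a^2,b^2,c^2)=-(a+b+c)(-a+b+c)(a-b+c)(a+b-c)\ . \label{heron}
\end{equation}
Hence $H(A+r)=0$, where $A$ and $r$ denote the triples $(A_{ij})$ and $(r_{ij})$. In particular $R=0$.

As polynomials in independent variables $A,r$, we have $R(A,r^2)=H(A+r)\,\Pi(A,r)$, where $\Pi$ is the product of the other seven factors in (\ref{R}). Differentiate this identity and then use $H(A+r)=0$. This gives
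\begin{equation}
 \frac{\partial R}{\partial A_{ij}}=2r_{ij}\frac{\partial R}{\partial D_{ij}}=\Pi\,\frac{\partial H(A+r)}{\partial A_{ij}}=-2(s_i-s_k)(s_j-s_k)\,\Pi\ , \label{dR}
\end{equation}
where $k$ is the third index. So (\ref{Mrat}) follows once we know that no factor of $\Pi$ vanishes identically as a function of the $h_i,s_i$.

Put $\delta_{ij}=h_j-h_i$. Equation (\ref{face}) gives $h_{ij}=\frac12(h_i+h_j)+\frac14(\mu_{ij}+\delta_{ij}^2/\mu_{ij})$, and therefore
\begin{align*}
 2(A_{ij}+r_{ij})&=(\theta_i+\theta_j)\,\mu_{ij}+(\theta_i-\theta_j)\,\delta_{ij}=(s_i-s_j)^2\ ,\\
 2(A_{ij}-r_{ij})&=(\theta_i+\theta_j)\,\delta_{ij}^2/\mu_{ij}+(\theta_i-\theta_j)\,\delta_{ij}\ .
\end{align*}
A factor of $\Pi$ has at least one minus sign, and after relabelling we may assume it contains $A_{12}-r_{12}$. Specialize to $h_1=h_2\ne h_3$ and $s_1\ne s_2$. Then $A_{12}-r_{12}=0$, and the factor becomes the square of
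$$ (A_{13}\pm r_{13})-(A_{23}\pm r_{23})\ . $$
For either sign, the first bracket is a nonconstant function of $s_1$, while the second does not involve $s_1$. So the factor is not identically zero. This proves (\ref{Mrat}).

For a symmetric $3\times3$ matrix,
$$ \one^T{\rm adj}(M)\one=\mu_{12}\mu_{13}-\tfrac14(\mu_{23}-\mu_{12}-\mu_{13})^2=-\tfrac14H(\mu_{12},\mu_{13},\mu_{23})\ , $$
so (\ref{triple}) follows from (\ref{fI}). The statement for general $N$ follows from (\ref{fI}) as well.

(ii) We have shown that $R=0$. Conversely, suppose seven distinct numbers satisfy $R=0$, and form $h_i,h_{ij},A_{ij},D_{ij}$ from them. Choose square roots $r_{ij}$ of $D_{ij}$ with $H(A+r)=0$. By (\ref{heron}) there are complex numbers $s_i$ satisfying (\ref{rij}). Take the BTs with hidden parameters $h_i,s_i$. By (\ref{Mij}) their matrix has entries $M_{ij}=h_{ij}+r_{ij}/(\theta_i+\theta_j)$, so (\ref{face}) holds with the prescribed $h_{ij}$. Here $\mu_{ij}\ne0$, since otherwise (\ref{face}) would force $h_i=h_j$. Thus $\det M_{\{i,j\}}=-\mu_{ij}h_{ij}\ne0$, and (\ref{fI}) gives the prescribed value of $f_{ij}$.

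(iii) A M\"obius transformation acts by $h_I\to\gamma h_I+\gamma'$, with $\gamma\ne0$ and $\gamma'$ independent of $I$. Then $A\to\gamma A$ and $D\to\gamma^2D$, so $R\to\gamma^{16}R$. By (\ref{Mrat}), $M\to\gamma M+\gamma'\one\one^T$. The determinant equation in (\ref{fI}) is therefore preserved.
\end{proof}

M\"obius invariance is familiar for the Schwarzian lattice equations of the KP hierarchy \cite{BK}. It is less expected here, since (\ref{aDP}) does not share it.

The link with discrete CKP can now be stated. We have $f_I=f-(\log\tau_I)_x$ with $\tau_I=\det\Omega_I$, and
$$ (\tau_{123}+2\tau_1\tau_2\tau_3-\tau_1\tau_{23}-\tau_2\tau_{13}-\tau_3\tau_{12})^2=4\prod_{i<j}(\tau_i\tau_j-\tau_{ij})\ , $$
because both sides equal $4(\Omega_{12}\Omega_{13}\Omega_{23})^2$. This is the discrete CKP equation \cite{Ka,Sc} normalized by $\tau_\emptyset=1$, and it is known to hold for the principal minors of any symmetric matrix \cite{HS}. The symmetry of $\Omega$ also gives (\ref{face}), but it leaves the three signs of the $r_{ij}$ undetermined. It is the additional constraint (\ref{Mij}), special to the third order operator $L$, that fixes these signs and makes the superposition principle rational.

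\section{Singularities of Solutions from Multiple BTs}

In this section $(f,p)$ is any smooth real solution, defined for all $x\in\R$ and for $t$ in an interval. We assume that $f_x$, $p$ and all their $x$-derivatives are bounded in $x$, locally uniformly in $t$. No decay or periodicity is required. Let $\Theta$ be any real admissible matrix, and let $\psi$ be a real solution of (\ref{lax}) with linearly independent components. Define
$$ V_\pm=\{\xi\in\R^N:\ \xi^T\psi(\cdot,t)\ \mbox{is square integrable near}\ x=\pm\infty\}\ . $$

\begin{theorem}\label{index}
(i) At each time, every real zero $x_0$ of $\det\Omega$ is a simple pole of $\tilde f$. Its residue is $-k(3k-2)$ or $-k(3k+2)$, where $k=\dim\ker\Omega(x_0)$. We call $k$, which is determined by the residue, the weight of the pole.

(ii) The spaces $V_\pm$ do not depend on $t$. At every time the total weight of the real poles of $\tilde f$ is
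\begin{equation}
 \kappa=N-\dim V_+-\dim V_-\ . \label{kappa}
\end{equation}
In particular, $\tilde f$ is nonsingular if and only if $\dim V_++\dim V_-=N$.

(iii) The positions $x_1(t)\le\cdots\le x_\kappa(t)$ of the poles, repeated according to weight, are continuous nonincreasing functions of $t$.

(iv) If $\Theta$ is diagonal with distinct entries, then $\kappa$ is the number of indices $i$ for which the single BT $f_i$ is singular.
\end{theorem}

Thus singularities can neither appear nor disappear in finite time, and they never move to the right. Part (iv) proves, for any number of BTs and on any such background, what was observed in \cite{RS} in examples with two BTs of the trivial solution.

The proof rests on the fact that, by (\ref{mono}), $\Omega$ is nondecreasing in both $x$ and $t$. Positivity of a Gram matrix is a classical sufficient condition for regularity, as in the double commutation method \cite{GT}. For KdV, Grinevich and Novikov \cite{GN} related a weighted count of real poles to the signature of an indefinite form. The form used here is a different, finite dimensional one.

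\begin{proof}
We begin with two observations. First, suppose that the columns of $C$ are a basis of a $\Theta^T$-invariant subspace. Then $C^T\Theta=\Theta'C^T$ with $\Theta'$ admissible. So $C^T\psi$ solves (\ref{lax}) with $\Theta'$ in place of $\Theta$, and the corresponding solution of (\ref{lyap}) is $C^T\Omega C$.

Second, $L(\xi^T\psi)=(\Theta^T\xi)^T\psi$. Hence every function $\phi=\xi^T\psi$ solves the ordinary differential equation $\chi(L)\phi=0$, where $\chi$ is the characteristic polynomial of $\Theta$. The vectors $\xi$ for which $\phi$ vanishes identically at a given time form a $\Theta^T$-invariant subspace. By the first observation such a $\phi$ vanishes at all times, so $\xi=0$. Thus for $\xi\ne0$ all zeros of $\xi^T\psi(\cdot,t)$ have finite order.

{\em The local structure of a pole.} Fix $t$, and put $K=\ker\Omega(x_0)$ and $z=x-x_0$. Choose a basis $\xi_1,\ldots,\xi_k$ of $K$ such that
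$$ \xi_j^T\psi=z^{\nu_j}(1+O(z))\ ,\qquad \nu_1<\cdots<\nu_k\ . $$
The $\nu_j$ are all the orders of vanishing that occur for nonzero vectors in $K$. For any $\eta\in\R^N$, (\ref{mono}) gives
$$ \xi_j^T\Omega\eta=\int_{x_0}^x(\xi_j^T\psi)(\eta^T\psi)\,dx=O(z^{\nu_j+1})\ . $$
The block of $\Omega$ on $K^\perp$ is invertible near $x_0$. Its Schur complement therefore has entries
$$ z^{\nu_i+\nu_j+1}\left(\frac1{\nu_i+\nu_j+1}+O(z)\right)\ . $$
The matrix $(1/(\nu_i+\nu_j+1))$ is positive definite, being the Gram matrix of distinct monomials on $[0,1]$. So $\det\Omega$ has an isolated zero of order $\sum_j(2\nu_j+1)$, and $\tilde f$ has a simple pole with minus this number as residue.

To find the $\nu_j$, note from (\ref{lyap}) that $B(\xi^T\psi,\eta^T\psi)=0$ at $x_0$ for all $\xi,\eta\in K$. Taking $\xi=\eta$ shows that the order $1$ does not occur. Taking $\xi\neq\eta$ shows that the orders $0$ and $2$ do not both occur. If $\xi\in K$ has order $\nu\ge3$, then at $x_0$
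$$ 0=B(\psi,\xi^T\psi)=(\Theta\Omega+\Omega\Theta^T)\xi=\Omega\Theta^T\xi\ . $$
So $\Theta^T\xi\in K$, and the corresponding function $L(\xi^T\psi)$ has order $\nu-3$. The orders are therefore $0,3,\ldots,3k-3$ or $2,5,\ldots,3k-1$. Summing $2\nu_j+1$ gives (i).

{\em The behaviour at infinity.} The equation $\chi(L)\phi=0$ is monic of order $3N$ and has bounded coefficients. On an interval of length one we have the interpolation inequality
$$ \|\partial_x^j\phi\|_{L^2}\le\varepsilon\|\partial_x^{3N}\phi\|_{L^2}+C_\varepsilon\|\phi\|_{L^2}\ ,\qquad j<3N\ . $$
Together these give $\|\phi\|_{H^{3N}}\le{\rm const}\,\|\phi\|_{L^2}$, with a constant independent of the interval. So for $\xi\in V_+$ the function $\phi=\xi^T\psi$ lies in $H^3$ near $+\infty$. It follows that $V_+$ is $\Theta^T$-invariant, and that $\phi,\phi_x,\phi_{xx}\to0$ as $x\to+\infty$.

Let the columns of $C$ be a basis of $V_+$. By the first observation and (\ref{lyap}), $C^T\Omega C\to0$ as $x\to+\infty$. Hence
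$$ \xi^T\Omega(x)\xi=-\int_x^\infty(\xi^T\psi)^2\,dx<0\qquad\mbox{for } 0\ne\xi\in V_+\ . $$
On a complement of $V_+$, the quantity $\xi^T\Omega(x)\xi$ increases to $+\infty$ for each $\xi\ne0$. By compactness of the unit sphere, $\Omega(x)$ is positive definite on this complement for large $x$. So for large $x$ the matrix $\Omega$ has $N-\dim V_+$ positive and $\dim V_+$ negative eigenvalues. In the same way, for large $-x$ it has $\dim V_-$ positive and $N-\dim V_-$ negative eigenvalues.

{\em The dependence on time.} By (\ref{lax}) and (\ref{mono}),
\begin{equation}
 \psi_t=p\omega\ ,\qquad \psi_{xt}=p_x\omega+p^2\psi\ ,\qquad \psi_{xxt}=p_{xx}\omega+3pp_x\psi+p^2\psi_x\ . \label{jet}
\end{equation}
For each $x$ this is a linear system in $t$ for $(\psi,\psi_x,\psi_{xx})$, with coefficients bounded in $x$. The same is true for $C^T\psi$, where $C$ is a basis of $V_+$ at some time $t_0$. By Gronwall's inequality $C^T\psi$ is square integrable near $+\infty$ at every time. As $t_0$ is arbitrary, $V_+$ is independent of $t$, and likewise so is $V_-$.

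{\em The count.} Let $\rho_1\ge\cdots\ge\rho_N$ be the eigenvalues of $\Omega$. They are continuous, and nondecreasing in $x$ and in $t$. Those with $j\le\dim V_-$ are always positive, and those with $j>N-\dim V_+$ are always negative. Each of the remaining $\kappa$ eigenvalues changes sign as $x$ increases. It does so at exactly one point, because the zeros of $\det\Omega$ are isolated. The weight of a pole is the number of eigenvalues vanishing there, so (ii) follows. The unique point at which $\rho_j$ changes sign is continuous and nonincreasing in $t$, which is (iii).

In case (iv), the invariant subspaces $V_\pm$ are spanned by coordinate vectors. So (\ref{kappa}) is the sum of the corresponding numbers for the single BTs, and each of these is $0$ or $1$.
\end{proof}

\section{Nonsingular Solutions from Multiple BTs}

We now start from the trivial solution $f=\beta x+t/\beta$, $p=\beta^{-1/2}$, with $\beta>0$. It has the eigenfunctions
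$$ e_\lambda=\exp\left(\lambda x+\frac t{\beta\lambda}\right)\ ,\qquad \lambda^3-3\beta\lambda=\theta\ . $$
The function $\omega$ for $e_\lambda$ is $pe_\lambda/\lambda$, and the entry of $\Omega$ for the pair $e_\lambda,e_\sigma$ is $e_\lambda e_\sigma/(\lambda+\sigma)$. So the BT generated by a single exponential $e_\sigma$ acts by
\begin{equation}
 f\to f-2\sigma\ ,\qquad p\to-p\ ,\qquad e_\lambda\to\frac{\lambda-\sigma}{\lambda+\sigma}\,e_\lambda\ . \label{shift}
\end{equation}

We consider any finite admissible list of BTs $(\theta_i,\psi_i)$ that is closed under complex conjugation and has linearly independent $\psi_i$. Parameters may be repeated. We exclude only real parameters with $\theta^2\ge4\beta^3$, which were also excluded in \cite{RS}.

Admissibility gives ${\rm Re}\,\theta\ne0$, so none of the three roots $\lambda$ is purely imaginary. Their sum is zero, so exactly two of them, $a$ and $b$, lie on the same side of the imaginary axis. They are distinct and satisfy $a^2+ab+b^2=3\beta$. If their real parts were equal, the imaginary part of this relation would give $b=\bar a$, which is an excluded case. So we may take ${\rm Re}\,a>{\rm Re}\,b$. We call an eigenfunction $e_a+ce_b$ with $c\ne0$ a {\em binomial}.

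For one real binomial, (\ref{NBT}) gives
\begin{equation}
 \tilde p=-p\,\frac{(a+b)(b+az^2)+2(a^2+b^2)z}{(a+b)(b+az^2)+4abz}\ ,\qquad z=\frac{ce_b}{e_a}\ . \label{one}
\end{equation}
This is a soliton with speed $1/(\beta ab)$. The numerator is a quadratic in $z$ with positive coefficients and discriminant $12\beta(a-b)^2$, so it has two negative roots. Thus $c>0$ gives the {\em simple} soliton of \cite{RS}, with no dimples, and $c<0$ gives the {\em dimpled} soliton, with two. A conjugate pair of binomials with nonreal $\theta$ gives a localized solution that we call a {\em breather}.

\begin{theorem}\label{class}
(i) Up to an additive constant in $\tilde f$ and the sign of $\tilde p$, the nonsingular solutions obtained in this way are exactly those generated by binomials $e_{a_i}+c_ie_{b_i}$ with distinct parameters.

(ii) Suppose there are $\ell$ conjugate pairs of nonreal parameters and $n$ real parameters, the latter labelled so that $|\theta_1|>\cdots>|\theta_n|$. Then at every time the number of dimples is
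\begin{equation}
 2\ell+2\,\#\{i\le n:\ (-1)^ic_i>0\}\ . \label{dimples}
\end{equation}
Hence (\ref{recip}) is defined everywhere, and gives a smooth solution of DP, if and only if $\ell=0$ and $c_1>0$, $c_2<0$, $c_3>0,\ldots$

(iii) If $\ell=0$, the solution separates into $n$ solitons with the distinct speeds $1/(\beta a_ib_i)$, both as $t\to-\infty$ and as $t\to+\infty$. In both limits the $i$th soliton is dimpled if and only if $(-1)^ic_i>0$. In particular, nonsingular solitons neither merge nor change type.
\end{theorem}

\begin{proof}
(i) A sum of exponentials is square integrable near $\pm\infty$ exactly when all its exponents satisfy $\pm{\rm Re}\,\lambda<0$. By Theorem \ref{index}, the solution is nonsingular if and only if the span of the $\psi_i$ is spanned by sums of these two kinds. For each $\theta$, this means that the part of the span with parameter $\theta$ is the sum of a subspace of ${\rm span}(e_a,e_b)$ and, possibly, the line of the third exponential. So it has a basis consisting of single exponentials and at most one binomial. Apply the single exponentials first. By (\ref{shift}) they only shift $f$, change the sign of $p$, and multiply the coefficients of the binomials by nonzero constants. This proves (i).

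{\em Separation of the constituents.} Put $z_i=c_ie_{b_i}/e_{a_i}$, taking one index from each conjugate pair. The quantities $\psi_i,\omega_i,\Omega_{ij}$ are linear or bilinear in the pairs $(e_{a_i},c_ie_{b_i})$, with constant coefficients. Rescaling a pair does not change $\tilde p$. So $\tilde p=P(z_1,\ldots,z_{n+\ell})$, where $P$ is a function on the compact manifold
$$ (\R P^1)^n\times(\mathbb{C}P^1)^\ell\ . $$
Every point of this manifold is attained at $x=t=0$ by some list of binomials and single exponentials. For such a list $\det\Omega\ne0$, by Theorem \ref{index}. Hence $P$ is smooth. By (\ref{shift}), $P=\pm p$ when every $z_i$ is $0$ or $\infty$.

It follows that $|\tilde p|\to p$ as $x\to\pm\infty$, locally uniformly in $t$, the $c_i$ and the $\theta_i$. Since dimples are simple zeros, their number is finite and locally constant in all these variables. To compute it we may therefore choose the $|c_i|$ so that the points $y_i$ at which $|z_i|=1$ are far apart.

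Outside sufficiently wide intervals of fixed length centred at the $y_i$, the function $|\tilde p|$ is close to $p$. In the interval around $y_i$, every other $z_j$ tends to $0$ or $\infty$ as the separation grows. There $\tilde p$ is $C^1$-close to the solution in which every other binomial is replaced by one of its two exponentials. By (\ref{shift}) this is a single soliton or breather, in which each such exponential $e_\sigma$ has multiplied $c_i$ by
\begin{equation}
 \frac{(b_i-\sigma)(a_i+\sigma)}{(b_i+\sigma)(a_i-\sigma)}\ . \label{factor}
\end{equation}
The number of dimples is the sum of the numbers for these constituents.

{\em Solitons.} Let $\theta_i$ be real. A conjugate pair $\sigma,\bar\sigma$ contributes a positive factor. For real $\sigma$, the factor (\ref{factor}) is negative exactly when $|\sigma|$ lies between $|a_i|$ and $|b_i|$. Now $|a_j|$ and $|b_j|$ are the positive roots of $3\beta y-y^3=|\theta_j|$. So both lie between $|a_i|$ and $|b_i|$ if $j<i$, and neither does if $j>i$. The effective coefficient of the $i$th soliton therefore has the sign of $(-1)^{i-1}c_i$, whatever the order of the $y_j$. With (\ref{one}), this gives the second term of (\ref{dimples}).

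The point $y_i$ moves with speed $1/(\beta a_ib_i)$. These speeds increase strictly with $i$, because $3a_ib_i=3\beta-(a_i-b_i)^2$. So when $\ell=0$ the separation just described takes place as $t\to\pm\infty$. This proves (iii).

{\em Breathers.} It remains to show that a breather has exactly two dimples. For each sign of ${\rm Re}\,\theta$, the parameters $(\theta,c)$ with ${\rm Im}\,\theta>0$ form a connected set. So one example of each sign suffices. Take a real $\theta_0$ with $0<\theta_0^2<4\beta^3$, and for small real $\epsilon$ let
$$ \Theta=\begin{pmatrix}\theta_0&\epsilon\\1&\theta_0\end{pmatrix}\ ,\qquad \mathsf a=a(\Theta)\ ,\qquad \mathsf b=b(\Theta)\ ,\qquad v=\begin{pmatrix}1\\0\end{pmatrix}\ . $$
The real matrices $\mathsf a,\mathsf b$ are defined because the roots $a,b$ are analytic in $\theta$ near $\theta_0$. At $t=0$ take $\psi=e^{\mathsf ax}v+e^{\mathsf bx}v$. Its components are independent, since $v$ and $\Theta v$ are independent, and they decay at the same end of the line. By Theorem \ref{index} the solution is nonsingular for all small $\epsilon$, including $\epsilon=0$. The same holds for each of the two terms of $\psi$ alone. For these $\tilde p=p$, by (\ref{shift}) and continuity in $\epsilon$.

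Let $F(\epsilon,v',v'')$ be the value of $\tilde p$ at $x=0$ for the data $e^{\mathsf ax}v'+e^{\mathsf bx}v''$. We have just seen that $F$ is continuous near $(0,v,0)$ and $(0,0,v)$, with value $p$ at these points. Translating $x$, and multiplying $\psi$ by a constant matrix that commutes with $\Theta$, gives
$$ \tilde p(x,0)=F(\epsilon,v,e^{(\mathsf b-\mathsf a)x}v)=F(\epsilon,e^{(\mathsf a-\mathsf b)x}v,v)\ . $$
So for small $\epsilon$ all dimples lie in a fixed bounded interval, and their number does not depend on $\epsilon$. The eigenvalues of $\Theta$ are $\theta_0\pm\sqrt\epsilon$. For $\epsilon>0$, diagonalizing $\Theta$ gives two real binomials with $c_1=c_2=1$, and we have shown that there are then two dimples. For $\epsilon<0$ it gives a breather. This completes the proof of (ii).
\end{proof}

The alternating signs explain an observation in \cite{RS}, that a double BT need not contain the solitons of the two single BTs. Two simple solitons ($c_1,c_2>0$) superpose to a slow simple soliton and a fast dimpled one. Two dimpled solitons ($c_1,c_2<0$) superpose to a slow dimpled soliton and a fast simple one. These are the cases shown in Figures 4 and 5 of \cite{RS}.

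Smooth multisolitons of DP are well known \cite{Ma,CI,LWK}. The new content of part (ii) is the exact count, and with it the converse. Only one of the $2^n$ sign patterns is free of dimples, and no solution containing a breather is.

\section{Symmetries}

In \cite{RS} the generating symmetry of aDP is obtained from a limit of three BTs, by a long calculation, because the double BT is said not to contain the identity. In fact it does contain the identity, at $\theta_2=-\theta_1$.

Let $\psi$ and $\phi$ be eigenfunctions with parameters $\theta$ and $-\theta$. By (\ref{green}) and equation (\ref{Bt}) of the appendix, $B(\psi,\phi)$ is a constant. Suppose that it equals $1$. Let $\phi_\epsilon$ be the eigenfunction with parameter $-\theta+\epsilon$ and the same initial data as $\phi$. For the pair $\psi,\phi_\epsilon$ we have $\Omega_{12}=\epsilon^{-1}+O(1)$, while $\Omega_{11}$ and $\Omega_{22}$ remain bounded. So
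\begin{equation}
 f_{12}=f-\frac{\Omega_{22}\psi^2-2\Omega_{12}\psi\phi_\epsilon+\Omega_{11}\phi_\epsilon^2}{\Omega_{11}\Omega_{22}-\Omega_{12}^2}=f-2\epsilon\,\psi\phi+O(\epsilon^2)\ . \label{inf}
\end{equation}
Thus $\psi\phi$ is an infinitesimal symmetry, of the familiar squared eigenfunction type (compare \cite{Lo}).

To identify it, take independent eigenfunctions $\psi^{(1)},\psi^{(2)},\psi^{(3)}$ with parameter $\theta$, and put $s^{(i)}=\psi^{(i)}_x/\psi^{(i)}$. The generating symmetry of \cite{RS} can be written
$$ Q(\theta)=\frac{s^{(2)}-s^{(1)}}{\det\left(1,\ s^{(i)},\ s^{(i)}_x+(s^{(i)})^2\right)_{i=1,2,3}}
 =\frac{W(\psi^{(1)},\psi^{(2)})}{W(\psi^{(1)},\psi^{(2)},\psi^{(3)})}\,\psi^{(3)}\ , $$
where $W$ denotes the Wronskian. The pairing $B$ is nondegenerate, so there is a unique eigenfunction $\phi$ with parameter $-\theta$ such that $B(\psi^{(1)},\phi)=B(\psi^{(2)},\phi)=0$ and $B(\psi^{(3)},\phi)=1$. These are three linear equations for $\phi_{xx}-3f_x\phi$, $-\phi_x$ and $\phi$. Cramer's rule gives $\phi=W(\psi^{(1)},\psi^{(2)})/W(\psi^{(1)},\psi^{(2)},\psi^{(3)})$. Hence $Q(\theta)=\psi^{(3)}\phi$, and (\ref{inf}) with $\psi=\psi^{(3)}$ becomes
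$$ f_{12}=f-2\epsilon\,Q(\theta)+O(\epsilon^2)\ . $$
All the symmetries derived from $Q(\theta)$ in \cite{RS} therefore come from a double BT.

\section{Concluding Remarks}

We have shown that three is the smallest number of BTs for which aDP has a superposition principle without derivatives, and we have given this principle in rational form for every $N\ge3$. We have also counted the singularities of multiple BTs on a general bounded background, and used the count to classify nonsingular solutions on the trivial background. Theorem \ref{alg}, and the count of poles at a fixed time in Theorem \ref{index}, use only the operator $L$. They therefore apply to the same transformations of the potential KK equation.

Several questions remain. Formula (\ref{Mrat}) is explicit but of high degree, and we do not know whether it can be substantially shortened using $R=0$. Theorem \ref{index} decides regularity for Jordan blocks and for real $\theta$ with $\theta^2\ge4\beta^3$, but we have not given a general count of dimples in those cases. Finally, the symmetry of $\Omega$ reflects the skew-adjointness of $L$. The Sawada-Kotera and Novikov equations have a different Lax operator, and a count of their singularities would need a different argument.

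\section*{Appendix: Verification of the determinant formula}

If $L\psi=\Theta\psi$, then (\ref{green}) and $Lp=0$ give $\omega_x=p\psi$. Differentiating (\ref{lyap}) and using uniqueness of its solution gives $\Omega_x=\psi\psi^T$. Using $\omega_x=p\psi$ and $f_t=p^2$, we find
\begin{align*}
 L(p\omega)&=(4pp_{xx}+3p_x^2-3f_xp^2)\psi+5pp_x\psi_x+p^2\psi_{xx}\ ,\\
 L_t\psi&=-3(pp_{xx}+p_x^2)\psi-6pp_x\psi_x\ .
\end{align*}
The sum is $pB(\psi,p)=\Theta p\omega$. This is the consistency condition for (\ref{lax}).

Let $\psi,\phi$ be components of solutions of (\ref{lax}), with $\psi_t=p\omega$ and $\phi_t=p\varpi$. By (\ref{jet}),
$$ B(\psi_t,\phi)=\omega B(p,\phi)+3pp_x\psi\phi+p^2(\psi_x\phi-\psi\phi_x)\ . $$
Adding the corresponding expression for $B(\psi,\phi_t)$, and the term $-3f_{xt}\psi\phi=-6pp_x\psi\phi$, gives
\begin{equation}
 B(\psi,\phi)_t=\omega B(p,\phi)+\varpi B(\psi,p)\ . \label{Bt}
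\end{equation}
In matrix form, $B(\psi,\psi^T)_t=\Theta\omega\omega^T+\omega\omega^T\Theta^T$. Hence $\Omega_t=\omega\omega^T$, and (\ref{mono}) is proved.

We turn to Proposition \ref{gram}. By (\ref{mono}),
$$ \tilde f_t=p^2-2p\,\psi^T\Omega^{-1}\omega+(\psi^T\Omega^{-1}\omega)^2=\tilde p^2\ . $$
Let $\phi,\vartheta,w$ be as in (\ref{dress}), allowing also the case $\phi=p$, $\vartheta=0$, $w=\omega$. In every case $w_x=\psi\phi$. Put
$$ g=\psi^T\Omega^{-1}\psi\ ,\qquad v=\Omega^{-1}w\ ,\qquad P_k=\partial_x^k\phi-v^T\partial_x^k\psi\ . $$
Then $v_x=\Omega^{-1}\psi P_0$ and $\psi_x^T\Omega^{-1}\psi=\frac12(g_x+g^2)$. Therefore
$$ \tilde\phi=P_0\ ,\qquad \tilde\phi_x=P_1-gP_0\ ,\qquad \tilde\phi_{xx}=P_2-gP_1+\tfrac12(g^2-3g_x)P_0\ . $$
Let $\tilde B$ and $\tilde L$ be formed from $\tilde f=f-g$. Substitution gives
$$ \tilde B(\tilde\phi,\tilde\phi)=2P_0P_2-P_1^2-3f_xP_0^2\ . $$
The right hand side is $B(\phi-v^T\psi,\phi-v^T\psi)$, evaluated as though $v$ were constant. Polarizing, with a second set of data $\phi',\vartheta',w',v'$, and using $\Omega v=w$ and $\Omega v'=w'$, we obtain
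\begin{align}
 \tilde B(\tilde\phi,\tilde\phi')&=B(\phi,\phi')-v^T(\Theta+\vartheta')w'-v'^T(\Theta+\vartheta)w+v^T(\Theta\Omega+\Omega\Theta^T)v'\nonumber\\
 &=B(\phi,\phi')-(\vartheta+\vartheta')\,w^T\Omega^{-1}w'\ . \label{schur}
\end{align}
Taking $\phi=\phi'=p$ gives $\tilde B(\tilde p,\tilde p)=-3$. So $(\tilde f,\tilde p)$ solves (\ref{sys}).

Next take $\phi'=p$ in (\ref{schur}), and differentiate using $(w^T\Omega^{-1}\omega)_x=\phi p-\tilde\phi\tilde p$. By (\ref{green}) this gives $\tilde p\,\tilde L\tilde\phi=\vartheta\tilde p\tilde\phi$, so $\tilde L\tilde\phi=\vartheta\tilde\phi$. By (\ref{Bt}) we have $w_t=\omega\varpi$, and hence
$$ \tilde\phi_t=(p-\psi^T\Omega^{-1}\omega)(\varpi-\omega^T\Omega^{-1}w)=\tilde p\,\tilde B(\tilde\phi,\tilde p)/\vartheta\ . $$
Thus $\tilde\phi$ is an eigenfunction.

Finally, let $\Theta$ be diagonal and apply only some of the BTs. By (\ref{schur}), the matrix formed from the remaining transformed eigenfunctions is the Schur complement in $\Omega$ of the block already used. By (\ref{dress}) and (\ref{schur}), the remaining components of $\psi$ and $\omega$ undergo the same block elimination. So applying the remaining BTs gives (\ref{NBT}), whichever subset was taken first.

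\end{document}
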